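\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathbb{A}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gl.dim}

\title{Non-Commutative Resolutions of Toric Varieties by Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a normal toric algebra of dimension $d$ over a field, and let $\M$ be the direct sum of its conic modules, one from each isomorphism class. Faber, Muller and Smith proved that $\End_R(\M)$ has global dimension $d$. We prove this by applying one short exact sequence of bimodules $d$ times, once for each coordinate. The sequence comes from cutting an open interval into equal pieces. The proof uses no cell complexes, no homology of spaces and no information about simple modules. We also recover their results on differential operators and on crepancy.
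\end{abstract}

\maketitle

\section{Introduction}

By Hilbert's syzygy theorem, a polynomial ring in $d$ variables over a field $\kk$ has global dimension $d$. A singular commutative algebra $R$ has infinite global dimension, but it may have a finitely generated faithful module whose endomorphism ring has finite global dimension. That ring then serves as a \textbf{non-commutative resolution} of $R$.

A normal toric algebra $R$ of dimension $d$ has a natural candidate for such a module. Translates of the cone of $R$ define its \emph{conic modules}, and one takes a finite direct sum $\M$ of these in which every isomorphism class occurs. Faber, Muller and Smith \cite{FMS19} proved the following.
\begin{enumerate}
\item The ring $\Lambda=\End_R(\M)$ has global dimension $d$.
\item So does $\End_R(R^{1/q})$ for large $q$. If $\kk$ is perfect of positive characteristic, the ring of differential operators $D_\kk(R)$ has finite global dimension.
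\item The resolution $\Lambda$ is crepant exactly when $R$ is simplicial.
\end{enumerate}
Statement (1) is their main theorem, and our purpose is to give a simpler proof of it; see Theorem \ref{gldim}. The field is arbitrary and the cone need not be pointed. We then deduce (2) and (3). We do not recover the \emph{minimal} resolutions of the graded simple modules that \cite{FMS19} constructs on the way to (1).

\subsection{The proof: Slicing one coordinate at a time}

The algebra $\Lambda$ has a basis of monomial maps $\varphi$. To each we attach a non-empty open polyhedron $U_\varphi\subset\RR^d$, whose points describe factorizations of $\varphi$ through conic modules. For $0\le r\le d$, we form bimodules spanned by pairs $[\varphi,u]$, where $u$ lists the first $r$ coordinates of a point of $U_\varphi$ and is confined to a fixed grid.

For $r=0$ the bimodule is $\Lambda$. For $r=d$ a pair is a factorization, so the bimodule is a tensor product and is projective. In between, once $r$ coordinates are fixed, the next one ranges over an open interval. Cutting it into equal pieces gives an exact sequence
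\[
0\longrightarrow \Span\{\text{cuts}\}\longrightarrow \Span\{\text{pieces}\}\longrightarrow \kk\longrightarrow 0 .
\]
Together these sequences present each bimodule of level $r$ as a quotient of one bimodule of level $r+1$ by another. Hence the bimodule $\Lambda$ has projective dimension at most $d$, and so does every $\Lambda$-module.

\subsection{Relation with earlier work}

\v{S}penko and Van den Bergh \cite[1.3.6]{SVdB17} showed that $\gldim\Lambda$ is finite. The proof of the exact value in \cite{FMS19} has three stages. A complex is built from the oriented cells of each chamber of a periodic hyperplane arrangement. Its acyclicity is proved by an induction over chambers and over toric algebras of smaller dimension, which yields resolutions of the graded simple modules. Finally, a theorem of Bass and a theorem on filtered modules extend the bound to all modules.

A second approach grew out of Bondal's ideas on toric mirror symmetry \cite{Bon06}, in which the conic modules appear as the Bondal--Thomsen collection; see Favero and Huang \cite{FH22,FH23}. Hanlon, Hicks and Lazarev \cite{HHL24} constructed a cellular resolution of the toric diagonal of length $d$, extending the unimodular case of \cite{BPS01}. Building on this, Ballard et al.\ \cite[Theorem 1.5]{BBB25} recovered the non-commutative resolution $\Lambda$ from their Cox category. Brown and Erman \cite{BE24} obtained short resolutions of the diagonal from the Cohen--Macaulay property of normal toric rings. Borisov and Han \cite{BoH25} gave a simple proof that the complex of \cite{HHL24} is a resolution: each graded piece is the cellular chain complex of a convex polyhedron. See also \cite{BCSY25}. The shortest route to (1) that we can extract from the literature is to carry that complex, and that argument, over to $\Lambda$-bimodules.

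We take two ideas from this second approach: to resolve the diagonal, and to let a convex set govern each graded piece. Our projective bimodules correspond to the terms of the complex in \cite{HHL24}, up to a dual and a canonical twist. The new ingredient is the family of intermediate bimodules with $0<r<d$. Because of them, no $d$-dimensional complex has to be built or proved exact. The cell decomposition, the orientations and incidence signs, and the computation of cellular homology are all replaced by the sequence displayed above. The method is modeled on two classical inductions: the proof of Hilbert's theorem one variable at a time, and Hadwiger's construction of the Euler characteristic by slicing convex sets \cite{Had55}.

\subsection{Outline of the paper}

Sections \ref{toric} and \ref{conic} fix notation and prove the standard facts we need about conic modules. Section \ref{slicing} defines the bimodules and proves the Slicing Lemma. Section \ref{global} completes the proof of (1) and deduces (2). Section \ref{crepant} proves (3), and is not needed for the main theorem.

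\section{Toric Algebras}\label{toric}

Let $\kk$ be a field, let $M=\ZZ^d$, and let $C\subset\RR^d$ be a full-dimensional rational polyhedral cone. Its \textbf{toric algebra} is the $d$-dimensional subalgebra
\[
R=\Span\{x^m\mid m\in M\cap C\}
\]
of the Laurent ring $\kk[M]$. Let $n_1,\dots,n_t\colon M\to\ZZ$ be the primitive inward normals to the facets of $C$, and collect them in a linear map $n\colon\RR^d\to\RR^t$. We call $R$ \textbf{simplicial} if the $n_i$ are linearly independent, that is, if $n$ is onto.

Floors, ceilings and inequalities in $\RR^t$ are taken coordinatewise. In particular, $a<b$ means $a_i<b_i$ for \emph{every} $i$. We write $\one=(1,\dots,1)$. Fix a lattice point $w$ in the interior of $C$, and a lattice point $w_i$ in the relative interior of the $i$-th facet. Thus
\[
n(w)>0,\qquad n_i(w_i)=0,\qquad n_j(w_i)>0\quad(j\ne i).
\]

\section{Conic Modules}\label{conic}

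The material of this section is well known; see \cite{BG03,Bru05} and \cite[\S\S3--4]{FMS19}. The notion of an open conic module comes from \cite{FMS19}.

\begin{defn}
The \textbf{conic module} and the \textbf{open conic module} of $v\in\RR^d$ are the $R$-submodules of $\kk[M]$ given by
\[
A_v=\Span\{x^m\mid n(m)\ge n(v)\},\qquad
\mathring A_v=\Span\{x^m\mid n(m)>n(v)\}.
\]
\end{defn}

For $a\in\ZZ^t$ put $A(a)=\Span\{x^m\mid n(m)\ge a\}$, so that $x^mA(a)=A(a+n(m))$. For small $\varepsilon>0$ we have
\begin{equation}\label{round}
A_v=A(\lceil n(v)\rceil),\qquad
\mathring A_v=A(\lfloor n(v)\rfloor+\one)=A_{v+\varepsilon w}.
\end{equation}
Thus open conic modules are conic. Since $A_{v+m}=x^mA_v$ and $\lceil n(v)\rceil$ is bounded on the unit cube, the conic modules fall into finitely many isomorphism classes. A finite direct sum of conic modules is \textbf{complete} if all these classes occur in it.

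\begin{lemma}\label{hom}
Let $a,b\in\ZZ^t$.
\begin{enumerate}
\item $A(b)\subset A(a)$ if and only if $b\ge a$.
\item The multiplications by those $x^m$ with $x^mA(b)\subset A(a)$ form a $\kk$-basis of $\Hom_R(A(b),A(a))$. This module is therefore $A(a-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $A(b)\subset A(a)$. As $n_i$ is primitive, some $m\in M$ has $n_i(m)=b_i$. After adding a large multiple of $w_i$ to $m$, we also have $x^m\in A(b)$. Hence $b_i\ge a_i$. The converse is clear.

(2) Inverting $x^w$ turns $R$, $A(a)$ and $A(b)$ into $\kk[M]$. So every homomorphism is multiplication by a Laurent polynomial $f$. Both modules are spanned by monomials, so $f$ maps $A(b)$ into $A(a)$ exactly when each of its terms does.
\end{proof}

\section{Regions and the Slicing Lemma}\label{slicing}

From now on, $\M=L_1\oplus\dots\oplus L_h$ is a complete sum of conic modules and $\Lambda=\End_R(\M)$. A bimodule means a module over $\Lambda\otimes_\kk\Lambda^{\mathrm{op}}$.

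\subsection{The region of a monomial}

By Lemma \ref{hom}, $\Lambda$ has a $\kk$-basis consisting of the maps
\[
\varphi\colon\ \M\twoheadrightarrow L\xrightarrow{\ x^m\ }L'\hookrightarrow\M ,
\]
where $L$ and $L'$ are among the summands $L_j$ and $x^mL\subset L'$. We call $\varphi$ a \textbf{monomial} of \textbf{degree} $|\varphi|=m$. A non-zero product of monomials is a monomial, and degrees add.

\begin{defn}
The \textbf{region} of this monomial is
\[
U_\varphi=\{v\in\RR^d\mid x^mL\subset\mathring A_v\ \text{ and }\ A_v\subset L'\}.
\]
\end{defn}

\begin{lemma}\label{region}
Let $\varphi$ be as above, and write $L'=A(a)$ and $x^mL=A(b)$.
\begin{enumerate}
\item $U_\varphi=\{v\mid a-\one<n(v)<b\}$, and this set is not empty.
\item If $\psi$ and $\chi$ are monomials with $\psi\varphi\chi\ne0$, then $U_\varphi+|\psi|\subset U_{\psi\varphi\chi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
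(1) By \eqref{round} and Lemma \ref{hom}, the two inclusions say that $\lfloor n(v)\rfloor+\one\le b$ and $a\le\lceil n(v)\rceil$. This gives the formula. Since $L'$ is conic, $a=\lceil n(y)\rceil$ for some $y$. Since $a\le b$, the point $y-\varepsilon w$ lies in $U_\varphi$ for small $\varepsilon>0$.

(2) Let $v\in U_\varphi$, let $K$ be the source of $\chi$, and let $K'$ be the target of $\psi$. Then
\[
x^{|\psi\varphi\chi|}K\subset x^{|\psi|+m}L\subset\mathring A_{v+|\psi|}
\qquad\text{and}\qquad
A_{v+|\psi|}\subset x^{|\psi|}L'\subset K'.\qedhere
\]
\end{proof}

\subsection{The bimodule of a grid}

For $0\le r\le d$, let $\pi_r\colon\RR^d\to\RR^r$ be the projection to the first $r$ coordinates. A \textbf{grid of level $r$} is a non-empty finite union of cosets of $\ZZ^r$ in $\QQ^r$.

\begin{defn}
For a grid $\Gamma$ of level $r$, let $B(\Gamma)$ be the vector space with basis
\[
\{[\varphi,u]\mid \varphi\text{ a monomial},\ u\in\Gamma\cap\pi_r(U_\varphi)\}.
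\]
Monomials act on the two sides by
\[
\psi\,[\varphi,u]\,\chi=[\psi\varphi\chi,\ u+\pi_r|\psi|],
\]
which is read as $0$ if $\psi\varphi\chi=0$.
\end{defn}

The right-hand side is defined, by Lemma \ref{region}(2). Because degrees add, $B(\Gamma)$ is a bimodule.

\begin{lemma}\label{ends}
The grid of level $0$ has $B(\Gamma)=\Lambda$. If $\Gamma$ has level $d$, then $B(\Gamma)$ is a projective bimodule.
\end{lemma}

\begin{proof}
The first claim holds because no region is empty. For the second, $B(\Gamma)$ is the direct sum of the $B(v+M)$ over the cosets $v+M$ in $\Gamma$. Composing through the inclusion $\mathring A_v\subset A_v$ defines a bimodule map, given on the monomial bases of Lemma \ref{hom} by
\begin{equation}\label{tensor}
\Hom_R(A_v,\M)\otimes_\kk\Hom_R(\M,\mathring A_v)\longrightarrow B(v+M),
\qquad \alpha\otimes\beta\mapsto[\alpha\beta,\ v+|\alpha|].
\end{equation}
It is a bijection on bases. Indeed, for $\varphi=(x^m\colon L\to L')$ and $l\in M$, the condition $v+l\in U_\varphi$ says exactly that $\beta=x^{m-l}$ maps $L$ into $\mathring A_v$ and that $\alpha=x^l$ maps $A_v$ into $L'$. As $\M$ is complete, $A_v$ and $\mathring A_v$ are isomorphic to summands of $\M$. So the left side of \eqref{tensor} is a summand of $\Lambda\otimes_\kk\Lambda$.
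\end{proof}

\subsection{The Slicing Lemma}

\begin{lemma}[The Slicing Lemma]\label{slice}
For every grid $\Gamma$ of level $r<d$, there are grids $\Gamma_0$ and $\Gamma_1$ of level $r+1$ and an exact sequence of bimodules
\[
0\longrightarrow B(\Gamma_1)\xrightarrow{\ \partial\ }B(\Gamma_0)\xrightarrow{\ \mu\ }B(\Gamma)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
For a basis element $[\varphi,u]$ of $B(\Gamma)$, put
\[
I_{\varphi,u}=\{s\in\RR\mid (u,s)\in\pi_{r+1}(U_\varphi)\}.
\]
Since $U_\varphi$ is open and convex, this is a non-empty open interval.

The finite endpoints of all these intervals have a common denominator $N$. Indeed, such an endpoint is an extreme value of the coordinate $v_{r+1}$ on a polyhedron
\[
\{v\mid\pi_r(v)=u,\ a-\one\le n(v)\le b\},
\]
so it is the value on a minimal face (a vertex, if $C$ is pointed). That face is the solution set of $\pi_r(v)=u$ and some equations $n_i(v)=c_i$ with $c_i\in\ZZ$. Only finitely many coefficient matrices occur in these systems, and the points of $\Gamma$ have a common denominator. Cramer's rule now provides $N$.

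Put $\delta=\frac1{2N}$ and define
\begin{align*}
\Gamma_1&=\Gamma\times\tfrac1N\ZZ, &
\partial[\varphi,(u,s)]&=[\varphi,(u,s+\delta)]-[\varphi,(u,s-\delta)],\\
\Gamma_0&=\Gamma\times(\delta+\tfrac1N\ZZ), &
\mu[\varphi,(u,s)]&=[\varphi,u].
\end{align*}
The points of $\frac1N\ZZ$ inside $I_{\varphi,u}$ cut it into a non-empty row of pieces of length $2\delta$. Over $[\varphi,u]$, the space $B(\Gamma_1)$ has one basis vector for each cut, and $B(\Gamma_0)$ has one for each piece, labeled by its midpoint. The map $\partial$ sends a cut to the difference of the two pieces beside it; in particular it is well defined. The map $\mu$ sends every piece to $[\varphi,u]$. Differences of consecutive pieces form a basis of the linear combinations of pieces with coefficient sum zero, so the sequence is exact.

Finally, monomials act by multiplying $\varphi$ and translating $(u,s)$. Both $\partial$ and $\mu$ commute with these operations, so they are bimodule maps.
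\end{proof}

\begin{ex}
Let $R=\M=\Lambda=\kk[x]$. The region of $x^m$ is the interval $(-1,m)$, and we may take $N=1$. By \eqref{tensor}, with $v=0$ and $v=-\frac12$, the sequence is
\[
0\longrightarrow R\otimes_\kk xR\xrightarrow{\ \partial\ }R\otimes_\kk R\longrightarrow R\longrightarrow0,
\qquad \partial(1\otimes x)=x\otimes1-1\otimes x.
\]
This is the sequence behind the inductive proof of Hilbert's theorem.
\end{ex}

\section{Global Dimension}\label{global}

\begin{thm}[{\cite[Theorem 6.1]{FMS19}}]\label{gldim}
Let $R$ be a toric algebra of dimension $d$, and let $\M$ be a complete sum of conic modules. Then $\Lambda=\End_R(\M)$ has left and right global dimension $d$.
\end{thm}

\begin{proof}
If $\Gamma$ has level $r$, then $B(\Gamma)$ has projective dimension at most $d-r$. For $r=d$ this is Lemma \ref{ends}, and Lemma \ref{slice} gives the step from $r+1$ to $r$. Taking $r=0$, we get a resolution $F_\bullet\to\Lambda$ of length at most $d$ by projective bimodules.

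Both $\Lambda$ and the $F_i$ are projective left modules, so this resolution splits as a complex of left modules. Hence $X\otimes_\Lambda F_\bullet$ is a resolution of $X$, for any right module $X$. Its terms are summands of direct sums of copies of the free module $X\otimes_\kk\Lambda$. So $X$ has projective dimension at most $d$. The same argument applies to left modules.

For the lower bound, invert the central element $x^w$. This cannot raise the global dimension, and it turns $\Lambda$ into the ring of $h\times h$ matrices over $\kk[M]$, whose global dimension is $d$.
\end{proof}

\subsection{Frobenius and differential operators}

The next two statements follow from the theorem in the same way as in \cite{FMS19}. Put $R^{1/q}=\kk[C\cap\frac1qM]$.

\begin{coro}\label{frob}
For all sufficiently large $q$, the ring $\End_R(R^{1/q})$ has global dimension $d$.
\end{coro}

\begin{proof}
Sorting exponents by their class modulo $M$ gives $R^{1/q}=\bigoplus_v x^{-v}A_v$, where $v$ runs over representatives of $\frac1qM/M$. On the region of the identity map of $L_j$ we have $A_v=L_j$. This region is open and non-empty, so it meets $\frac1qM$ for all large $q$. Thus $R^{1/q}$ is isomorphic to a complete sum.
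\end{proof}

\begin{coro}
If $\kk$ is perfect of characteristic $p>0$, then $D_\kk(R)$ has left and right global dimension at most $d+1$.
\end{coro}

\begin{proof}
By \cite{Yek92}, $D_\kk(R)$ is the increasing union of the rings $\End_{R^{p^e}}(R)\cong\End_R(R^{1/p^e})$. By \cite{Ber58}, a countable direct limit of rings of left (or right) global dimension at most $d$ has left (or right) global dimension at most $d+1$. Now apply Corollary \ref{frob}.
\end{proof}

\section{Crepancy}\label{crepant}

Following \cite{VdB04,FMS19}, we call $\Lambda$ \textbf{crepant} if all its simple modules have projective dimension $d$. We use right modules; the argument for left modules is symmetric.

\begin{thm}[{\cite[Theorem 7.2]{FMS19}}]\label{nccr}
The following are equivalent.
\begin{enumerate}
\item $R$ is simplicial.
\item $\Lambda$ is a maximal Cohen--Macaulay $R$-module.
\item $\Lambda$ is crepant.
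\end{enumerate}
\end{thm}

We use two classical results \cite[Theorem 6.3.5]{BrH98}. Toric algebras are Cohen--Macaulay (Hochster). If $C$ is pointed, then $\omega=A(\one)$ is the $M$-graded canonical module of $R$ (Danilov, Stanley). In particular, $\Ext^{i}_R(-,\omega)$ vanishes on maximal Cohen--Macaulay modules for $i>0$, and $\Ext^d_R(\kk,\omega)$ is a copy of $\kk$ in degree $0$.

The equivalence of (2) and (3) is a standard fact about homologically homogeneous rings \cite{BHa84}; we include a proof.

\begin{proof}
(1)$\Rightarrow$(2). If $n$ is onto, every $A(a)$ is conic. By Lemma \ref{hom}, $\Lambda$ is then a direct sum of conic modules. Up to isomorphism, each of these is a summand of some $R^{1/q}$, which is a Cohen--Macaulay ring finite over $R$.

(2)$\Rightarrow$(1). Splitting off the largest linear subspace of $C$ writes $R$ and $\Lambda$ as Laurent polynomial rings over the corresponding rings of a pointed cone. So we may assume that $C$ is pointed. We may also assume that the $L_j$ are pairwise non-isomorphic. An isomorphism of conic modules is multiplication by a unit of $\kk[M]$, so every conic module has the form $x^mL_j$.

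Grade $B(\Gamma)$ by giving $[\varphi,u]$ the degree $|\varphi|$. The maps $\partial$, $\mu$ and \eqref{tensor} preserve degrees. Taking mapping cones in the induction of Theorem \ref{gldim}, we may therefore choose $F_\bullet$ to be graded, with each term a finite sum of bimodules $B(v+M)$.

Fix one summand $L$ among the $L_j$, with idempotent $e\in\Lambda$. By our two assumptions, a product of two monomials equals $e$ only if both factors do. So there is a right module $S=\kk$, in degree $0$, on which $e$ acts as $1$ and all other monomials act as $0$. The complex $S\otimes_\Lambda F_\bullet e$ resolves the residue field $\kk$ by graded $R$-modules.

To compute $S\otimes_\Lambda B(v+M)e$, choose $v$ in its coset so that $A_v$ is one of the $L_j$. By \eqref{tensor}, the result is zero unless $A_v=L$, and in that case it is
\[
\Hom_R(A_v,\mathring A_v)=A(c_v),\qquad c_v=\lfloor n(v)\rfloor+\one-\lceil n(v)\rceil .
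\]
These modules are maximal Cohen--Macaulay by (2), so the resolution computes $\Ext^d_R(\kk,\omega)$. Hence some $A(c_v)$ has a non-zero map of degree $0$ to $\omega=A(\one)$. By Lemma \ref{hom}, $c_v\ge\one$. This means that $n(v)$ is integral, and so $L=A(n(v))$.

Since $L$ was arbitrary, $a$ lies in the image of $n$ whenever $A(a)$ is conic. For small $\varepsilon>0$, the conic module $\mathring A_{-\varepsilon w_i}$ is $A(a)$ with $a$ the $i$-th standard basis vector. Therefore $n$ is onto.

(2)$\Rightarrow$(3). A simple module is killed by a maximal ideal $\mathfrak m$ of $R$. At $\mathfrak m$ it has depth $0$, while non-zero finitely generated projective $\Lambda$-modules have depth $d$. By the depth lemma its projective dimension is at least $d$, and Theorem \ref{gldim} gives equality.

(3)$\Rightarrow$(2). Let $\mathfrak m\subset R$ be maximal, and let $K^\bullet$ be the Koszul cochain complex of $\Lambda$ on generators of $\mathfrak m$. It consists of free $\Lambda$-modules in degrees $\ge0$. Its lowest non-zero cohomology $H$ has finite length and lies in degree $g=\operatorname{depth}_{\mathfrak m}\Lambda$. Choose a simple submodule $S\subset H$. As $\Lambda$ is Noetherian, (3) gives a left module $T$ with $\Tor_d^\Lambda(S,T)\ne0$. Since $\Tor^\Lambda_{d+1}$ vanishes, also $\Tor^\Lambda_d(H,T)\neq0$. This is the corner term of the K\"unneth spectral sequence, so it equals $H^{g-d}(K^\bullet\otimes_\Lambda T)$. Hence $g\ge d$.
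\end{proof}

\begin{thebibliography}{BCSY25}

\bibitem[BBB$^+$25]{BBB25}
M.~R. Ballard, C.~Berkesch, M.~K. Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, and J.~Huang.
\newblock King's conjecture and the Cox category.
\newblock {\tt arXiv:2501.00130}.

\bibitem[BCSY25]{BCSY25}
C.~Berkesch, L.~Cranton Heller, G.~G. Smith, and J.~Yang.
\newblock Cellular free resolutions for normalizations of toric ideals.
\newblock {\tt arXiv:2512.17871}.

\bibitem[BE24]{BE24}
M.~K. Brown and D.~Erman.
\newblock A short proof of the Hanlon--Hicks--Lazarev theorem.
\newblock {\em Forum Math. Sigma}, 12, 2024. {\tt arXiv:2303.14319}.

\bibitem[Ber58]{Ber58}
I.~Berstein.
\newblock On the dimension of modules and algebras. IX. Direct limits.
\newblock {\em Nagoya Math. J.}, 13:83--84, 1958.

\bibitem[BG03]{BG03}
W.~Bruns and J.~Gubeladze.
\newblock Divisorial linear algebra of normal semigroup rings.
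\newblock {\em Algebr. Represent. Theory}, 6(2):139--168, 2003.

\bibitem[BHa84]{BHa84}
K.~A. Brown and C.~R. Hajarnavis.
\newblock Homologically homogeneous rings.
\newblock {\em Trans. Amer. Math. Soc.}, 281:197--208, 1984.

\bibitem[BoH25]{BoH25}
L.~Borisov and Z.~Han.
\newblock Hanlon--Hicks--Lazarev resolution revisited.
\newblock {\tt arXiv:2509.11077}.

\bibitem[Bon06]{Bon06}
A.~Bondal.
\newblock Derived categories of toric varieties.
\newblock {\em Oberwolfach Rep.}, 3:284--286, 2006.

\bibitem[BPS01]{BPS01}
D.~Bayer, S.~Popescu, and B.~Sturmfels.
\newblock Syzygies of unimodular Lawrence ideals.
\newblock {\em J. Reine Angew. Math.}, 534:169--186, 2001.

\bibitem[BrH98]{BrH98}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen--Macaulay rings}.
\newblock Cambridge University Press, revised edition, 1998.

\bibitem[Bru05]{Bru05}
W.~Bruns.
\newblock Conic divisor classes over a normal monoid algebra.
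\newblock In {\em Commutative algebra and algebraic geometry}, volume 390 of {\em Contemp. Math.}, pages 63--71. Amer. Math. Soc., 2005.

\bibitem[FH22]{FH22}
D.~Favero and J.~Huang.
\newblock Homotopy path algebras.
\newblock {\tt arXiv:2205.03730}.

\bibitem[FH23]{FH23}
D.~Favero and J.~Huang.
\newblock Rouquier dimension is Krull dimension for normal toric varieties.
\newblock {\tt arXiv:2302.09158}.

\bibitem[FMS19]{FMS19}
E.~Faber, G.~Muller, and K.~E. Smith.
\newblock Non-commutative resolutions of toric varieties.
\newblock {\em Adv. Math.}, 351:236--274, 2019. {\tt arXiv:1805.00492}.

\bibitem[Had55]{Had55}
H.~Hadwiger.
\newblock Eulers Charakteristik und kombinatorische Geometrie.
\newblock {\em J. Reine Angew. Math.}, 194:101--110, 1955.

\bibitem[HHL24]{HHL24}
A.~Hanlon, J.~Hicks, and O.~Lazarev.
\newblock Resolutions of toric subvarieties by line bundles and applications.
\newblock {\em Forum Math. Pi}, 12, 2024. {\tt arXiv:2303.03763}.

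\bibitem[{\v S}VdB17]{SVdB17}
{\v S}.~{\v S}penko and M.~Van~den Bergh.
\newblock Non-commutative resolutions of quotient singularities for reductive groups.
\newblock {\em Invent. Math.}, 210(1):3--67, 2017.

\bibitem[VdB04]{VdB04}
M.~Van~den Bergh.
\newblock Non-commutative crepant resolutions.
\newblock In {\em The legacy of Niels Henrik Abel}, pages 749--770. Springer, 2004.

\bibitem[Yek92]{Yek92}
A.~Yekutieli.
\newblock An explicit construction of the Grothendieck residue complex.
\newblock {\em Ast\'erisque}, 208, 1992.

\end{thebibliography}

\end{document}
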